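\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A Note on Tight Paths in 3-Uniform Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

R\'edei's theorem \cite{redei} says that the vertices of any tournament can be lined up along a single directed path. How much of this survives in hypergraphs? Devine and Milans \cite{dm} studied the following version of the question. In an \emph{$(r,k)$-tournament}, exactly $k$ of the $r!$ orderings of each $r$-set of vertices are declared to be edges. A (tight) \emph{path} is a sequence of distinct vertices in which every $r$ consecutive terms form an edge. Write $f(n,r,k)$ for the largest $s$ such that every $(r,k)$-tournament on $n$ vertices has a path on $s$ vertices. Thus $f(n,2,1)=n$.

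For $r=3$, Devine and Milans showed that $f(n,3,k)\le 3$ when $k\le2$ and that $f(n,3,k)=n$ when $k\ge5$. They singled out the problem of finding sharp bounds in the two remaining cases, for which they proved
\[
\Omega(n^{1/5})\le f(n,3,4)\le n\qquad\text{and}\qquad \Omega\big(\sqrt{\log n/\log\log n}\big)\le f(n,3,3)\le O(\log n).
\]
The value $k=4$ is critical: they obtain paths of linear length whenever $k>(1-1/r)r!$, and here equality holds. We determine the correct exponent in both cases.

\begin{thm}\label{t:34}
We have $f(n,3,4)=n^{1-o(1)}$.
\end{thm}

\begin{thm}\label{t:33}
We have $f(n,3,3)\ge\left(\frac1{12}-o(1)\right)\frac{\log n}{\log\log n}$. In particular, $f(n,3,3)=(\log n)^{1-o(1)}$.
\end{thm}

Both proofs label each ordered pair by the longest path ending there, in the manner of Gallai \cite{gallai} and Roy \cite{roy}. For Theorem~\ref{t:34}, we find a large substructure whose labels are confined to one or two short intervals, and apply induction inside it. Recursing with a bounded loss in each round is in the spirit of Gir\~ao's $n^{1-o(1)}$ bound \cite{girao} for powers of paths in ordinary tournaments. The count of families of arcs in the proof of Theorem~\ref{t:33} is a circular relative of the count of down-sets used by Moshkovitz and Shapira \cite{ms} for monotone paths.

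\section{Proof of Theorem 1}

To make the induction work, we prescribe where the path may start and end. Any sequence of two distinct vertices counts as a path. Given a set $J$ of unordered pairs of vertices, a \emph{$J$-path} is a path whose first two vertices form a pair of $J$ and whose last two vertices form a pair of $J$.

\begin{thm}\label{t:main}
For every $0<\gamma\le1$ there is a constant $C$ with the following property. Let $G$ be a $(3,4)$-tournament on $n$ vertices, and let $J$ be a set of at least $\rho n^2$ pairs, where $\rho>0$. If every $J$-path has at most $\ell$ vertices, then $\rho^6n\le C\ell^{1+\gamma}$.
\end{thm}

Theorem~\ref{t:34} follows by letting $J$ consist of all pairs, with $\rho=1/4$.

Fix $\gamma$ and let $C$ be sufficiently large in terms of $\gamma$. We use induction on the integer $\ell$; there is nothing to prove for $\ell\le1$. So fix $\ell\ge2$, and assume that Theorem~\ref{t:main} holds with any real $w<\ell$ in place of $\ell$. Throughout the section, $G$ is a $(3,4)$-tournament on $n$ vertices in which every $J$-path has at most $\ell$ vertices.

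For distinct vertices $a,b$, consider the paths on at most $\ell+1$ vertices that start with a pair of $J$ and end with $a,b$ in this order. Let $P(a,b)$ be a longest one, and let the \emph{level} $L(a,b)$ be its number of vertices. If there is no such path, then $P(a,b)$ is empty and $L(a,b)=0$. When $\{a,b\}\in J$, we have $2\le L(a,b)\le\ell$, and no $J$-path ending with $a,b$ has more than $L(a,b)$ vertices. We write each pair of $J$ as $\pr xy$, where $L(y,x)\le L(x,y)$ and ties are broken arbitrarily. Its \emph{span} is the interval $[L(y,x),L(x,y)]$.

A set of three vertices is \emph{exceptional} if it can be written as $\{a,b,c\}$ with $c\in P(a,b)$. A tuple of vertices is \emph{generic} if its entries are distinct and no three of them form an exceptional set. Each $P(a,b)$ has at most $\ell-1$ vertices other than $a,b$. Hence, for a set $U$ of $m$ vertices,
\begin{equation}\label{e:generic}
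\text{at most $k^3\ell m^{k-1}$ tuples in $U^k$ are not generic.}
\end{equation}
We will repeatedly count complete bipartite configurations by convexity, as in \cite{kst}, and then use \eqref{e:generic} to see that most of them are generic.

\begin{lem}\label{l:triple}
Let $(a,b,c)$ be generic, with $\{a,b\},\{b,c\}\in J$. Then exactly one of $abc$, $bca$, $cab$ is not an edge. If $abc$ is an edge, then $L(a,b)<L(b,c)$. If it is not, then $L(b,c)<L(c,a)<L(a,b)$.
\end{lem}

\begin{proof}
If $abc$ is an edge, appending $c$ to $P(a,b)$ gives $L(a,b)<L(b,c)$. If $bca$ and $cab$ are edges, appending $a$ to $P(b,c)$ and $b$ to $P(c,a)$ gives $L(b,c)<L(c,a)<L(a,b)$. So the three rotations of $abc$ are not all edges, and by symmetry the same holds for $cba$. There are four edges in total, so exactly two rotations of each are edges.
\end{proof}

The next lemma is our main way of applying the induction hypothesis. Call an ordered pair $(a,b)$ \emph{$(I,\tau)$-supported} in an $m$-set $U$ if there are at least $\tau m^2$ pairs $(p,q)\in U^2$ such that $L(p,q)\in I$ and $pqab$ is a path.

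\begin{lem}\label{l:hub}
Let $I\subseteq(0,\ell]$ be an interval of length $w<\ell$, and let $U$ be a set of $m$ vertices. Suppose that $H\subseteq J$ consists of at least $\sigma m^2$ pairs in $U$, each with span in $I$ and $(I,\tau)$-supported in both orders. If $\ell\le\sigma\tau m/100$, then $\sigma^6m\le128Cw^{1+\gamma}$.
\end{lem}

\begin{proof}
Choose $\lceil2/\tau\rceil$ elements $(p,q)$ of $U^2$ at random, and call those with $L(p,q)\in I$ \emph{hubs}. For each order $(a,b)$ of a pair of $H$, with probability at least $1-e^{-2}$ there is a hub $(p,q)$ such that $pqab$ is a path. So we can fix the hubs in such a way that this holds in both orders for at least $0.7\sigma m^2$ pairs of $H$. Let $W$ be the union of the paths $P(p,q)$ over all hubs. Then $|W|\le3\ell/\tau\le\sigma m/10$, so the set $H'$ of those pairs which also avoid $W$ has size at least $\sigma m^2/2$.

Let $Q$ be an $H'$-path in $G[U\setminus W]$. For a suitable hub $(p,q)$, the path $P(p,q)$ followed by $Q$ is a $J$-path. Both $(p,q)$ and the last pair of $Q$ have levels in $I$, so $Q$ has at most $w$ vertices. The induction hypothesis for $G[U\setminus W]$ and $H'$ now gives $(\sigma/2)^6\,m/2\le Cw^{1+\gamma}$.
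\end{proof}

When many spans overlap, we can get rid of the condition on the ends of the path.

\begin{lem}\label{l:overlap}
Let $H\subseteq J$ consist of at least $\sigma m^2$ pairs in an $m$-set $U$. Suppose that there are numbers $\theta_y$ such that the span of every $\pr xy\in H$ contains $\theta_y$. If $\ell\le\sigma^6m/250$, then there is a set $X$ of at least $\sigma^6m/12$ vertices in which every path has at most $\ell$ vertices.
\end{lem}

\begin{proof}
By convexity, there are at least $\sigma^6m^5$ tuples $(x,a,y_1,y_2,y_3)$ with $\pr x{y_i},\pr a{y_i}\in H$ for all $i$. By \eqref{e:generic}, at least half of them are generic. By symmetry, in at least a sixth of these $L(y_1,x)$ is a largest one of the six levels $L(y_i,x),L(y_i,a)$. So we can fix $x,y_1,y_2,y_3$ for which the set $X$ of suitable vertices $a$ has size at least $\sigma^6m/12$.

For $a\in X$ we have $L(a,y_i)\ge\theta_{y_i}\ge L(y_i,x)$. By Lemma~\ref{l:triple}, $ay_ix$ is not an edge, so $y_1xa$ and $xay_i$ are edges. Now let $a,b\in X$ be distinct and $i\in\{2,3\}$. If $ay_ib$ were an edge, then $P(y_1,x)$ followed by $a,y_i,b$ would be a $J$-path, contradicting $L(y_i,b)\le L(y_1,x)$. Hence neither $ay_ib$ nor $by_ia$ is an edge, and the other four orderings of $\{a,b,y_i\}$ are edges. It follows that any path in $X$ becomes a $J$-path when we put $y_2$ before it and $y_3$ after it.
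\end{proof}

Given an integer $M$, split $(0,\ell]$ into $M$ equal half-open intervals, called \emph{cells}. A pair of $J$ is \emph{short} if its span lies in one cell. We show that short pairs concentrate, with only an absolute constant factor lost in the density.

\begin{lem}\label{l:short}
Suppose that at least $\sigma n^2$ pairs of $J$ are short, and that $\ell<\sigma^6n/(8000M^3)$. Then there are a cell $I$ and a set $U$ of $m\ge n/M$ vertices which contains at least $\sigma m^2/64$ pairs of $J$ with span in $I$.
\end{lem}

\begin{proof}
For each vertex $x$, sort the short pairs $\pr xy$ according to their cells. Let $d(x)$ be the number of pairs in the most popular cell, and $r(x)$ the number outside the two most popular cells. There are at least $r(x)^3$ triples $(y_1,y_2,y_3)$ for which the pairs $\pr x{y_i}$ are short and lie in three different cells.

Suppose that $\sum_xr(x)\ge\sigma n^2/2$. Then there are at least $\sigma^3n^4/8$ such tuples $(x,y_1,y_2,y_3)$. By Cauchy--Schwarz, there are at least $\sigma^6n^5/(64M^3)$ tuples $(x,x',y_1,y_2,y_3)$ and with them three different cells $I_1,I_2,I_3$, such that $\pr x{y_i}$ and $\pr{x'}{y_i}$ have spans in $I_i$. By \eqref{e:generic}, one of these tuples is generic. For $y=y_i$, the triples $xyx'$ and $x'yx$ are not both edges, since otherwise
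\[
L(y,x)\le L(x,y)<L(y,x')\le L(x',y)<L(y,x).
\]
By Lemma~\ref{l:triple}, one of $L(x,x')$ and $L(x',x)$ therefore lies in $I_i$. This cannot hold for three different cells.

Thus $\sum_xr(x)<\sigma n^2/2$, and so $\sum_xd(x)\ge\sigma n^2/4$. Put $k=\lceil n/M\rceil\le2n/M$. Partition the vertices into at most $2M$ sets of size at most $k$, so that vertices in the same set have the same most popular cell. One of these sets $X$, with cell $I$, satisfies $\sum_{x\in X}d(x)\ge\sigma n^2/(8M)$. Averaging over all $k$-sets $Y$, we find one for which at least $\sigma nk/(8M)\ge\sigma k^2/16$ pairs $\pr xy$ with $x\in X$ and $y\in Y$ have span in $I$. Take $U=X\cup Y$.
\end{proof}

In the next two lemmas $J$ consists of all pairs. Call three numbers \emph{cyclically increasing} if one of their three rotations is strictly increasing. By Lemma~\ref{l:triple}, for every generic $(a,b,c)$,
\begin{equation}\label{e:cyclic}
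\big(L(a,b),L(b,c),L(c,a)\big)\text{ is cyclically increasing, and $abc$ is an edge iff }L(a,b)<L(b,c).
\end{equation}

\begin{lem}\label{l:window}
For every $\delta>0$ there is $K=K(\delta)$ such that the following holds when $J$ consists of all pairs. If an $m$-set $U$ contains at least $\delta m^2$ pairs with span in an interval $I\subseteq(0,\ell]$ of length $w<\ell$, then $m\le K\max(\ell,Cw^{1+\gamma})$.
\end{lem}

\begin{proof}
Let $H$ be the graph formed by these pairs, and let $R$ be a large absolute constant. We claim that every generic copy of $K_{R,R}$ in $H$ contains paths $pqab$ and $p'q'ba$ such that $L(p,q)$, $L(p',q')$, $L(a,b)$ and $L(b,a)$ all lie in $I$.

By Ramsey's theorem, the two sides of the copy contain sets $X=\{x_1,\dots,x_6\}$ and $Y=\{y_1,\dots,y_6\}$ with the following property. Whether an ordered triple in $X\cup Y$ is an edge depends only on the sides of its entries and on the relative order of entries from the same side. Suppose that there are edges both of the form $xyx'$ and of the form $yxy'$. After reversing the order of $X$ or $Y$ if necessary, $x_1y_1x_2y_2$ and $y_1x_1y_2x_2$ are paths, as required.

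Otherwise we may assume that there is no edge of the form $xyx'$. By Lemma~\ref{l:triple}, all ordered pairs in $X$ then have levels in $I$. If $x_ix_jx_k$ is an edge for $i<j<k$, then $x_1x_2x_3x_4$ is a path. If not, then $x_jx_kx_i$ and $x_kx_ix_j$ are edges for $i<j<k$, and $x_5x_6x_3x_4$ is a path. In the same way, $x_6x_5x_4x_3$ or $x_2x_1x_4x_3$ is a path. This proves the claim.

Put $\tau=\delta^{R^2}/(4(2R)^4)$, and assume that $m>K\ell$ with $K$ large. By convexity, at least $\delta^{R^2}m^{2R}$ tuples in $U^{2R}$ are homomorphic copies of $K_{R,R}$ in $H$. At most a quarter of this number are not generic. At most a further quarter contain a path $pqab$ for which $L(p,q)\in I$ but $(a,b)$ is not $(I,\tau)$-supported. By the claim, each remaining copy contains a pair which has span in $I$ and is $(I,\tau)$-supported in both orders. So there are at least $\tau m^2$ such pairs, and Lemma~\ref{l:hub} applies with $\sigma=\tau$.
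\end{proof}

We can now treat paths with unrestricted ends, with room to spare in the constant.

\begin{lem}\label{l:plain}
Let $\kappa>0$, and suppose that $C$ is sufficiently large in terms of $\gamma$ and $\kappa$. If every path in $G$ has at most $\ell$ vertices, then $n\le\kappa C\ell^{1+\gamma}$.
\end{lem}

\begin{proof}
Let $J$ consist of all pairs, and suppose that $n>\kappa C\ell^{1+\gamma}$. Fix an integer $s$ with $s^\gamma\ge4\cdot70^2$. Then choose $1/\eta,M,T,1/\delta,N,C$ in this order, each sufficiently large in terms of $\gamma$, $\kappa$ and the earlier constants. Here $M,T,N$ are integers and $M$ divides $N$. Note that $\ell/n<1/(\kappa C)$ is negligible compared with all the other constants. We split $(0,\ell]$ into $N$ cells and view them as lying on a circle.

\medskip\noindent\textbf{Step 1: few pairs are short.}
If at least $\delta n^2$ pairs were short, then Lemmas~\ref{l:short} and~\ref{l:window} would give $n/N\le K(\delta/64)\max\big(\ell,C(\ell/N)^{1+\gamma}\big)$. This is false by the choice of $N$ and $C$. So fewer than $\delta n^2$ pairs are short.

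\medskip\noindent\textbf{Step 2: locating vertices on the circle.}
If $\{x,y\}$ is not short, let $A(x,y)$ be the set of cells met on going cyclically upwards from $L(y,x)$ to $L(x,y)$, including the two end cells. Say that $y$ \emph{excludes} a cell for $x$ if $\{x,y\}$ is not short and the cell is not in $A(x,y)$. We claim that all but $\delta n$ vertices $x$ have a cell $p(x)$ which is excluded for $x$ by fewer than $\delta n$ vertices.

If not, there are at least $(\delta n)^{N+1}$ tuples $(x,y_1,\dots,y_N)$ in which $y_j$ excludes the $j$-th cell for $x$, for every $j$. Classify them by $y_1,\dots,y_N$ and by the cells of all the levels $L(y_j,x)$ and $L(x,y_j)$. By Cauchy--Schwarz and \eqref{e:generic}, some class contains two tuples, starting with $x$ and $x'$, such that $(x,x',y_1,\dots,y_N)$ is generic. Let $L(x,x')$ lie in the $j$-th cell. By \eqref{e:cyclic} applied to $(y_j,x,x')$, this cell is in $A(x,y_j)$, a contradiction.

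Now split $(0,\ell]$ into $M$ equal intervals, each a union of cells. One of them, say $(\alpha,\alpha+\ell/M]$, contains $p(x)$ for all $x$ in a set $X_0$ of at least $n/(2M)$ vertices. All but $2\delta n^2$ pairs $\{x,y\}\subseteq X_0$ are not short and satisfy $p(x)\in A(x,y)$ and $p(y)\in A(y,x)$. For such a pair, our interval meets both $A(x,y)$ and $A(y,x)$. It therefore contains one of their two common end cells, and hence one of $L(x,y)$ and $L(y,x)$.

It is convenient to rotate the circle. Let $\lambda(a,b)\in(0,\ell]$ be congruent to $L(a,b)-\alpha$ modulo $\ell$, and put $\omega=\ell-\alpha$. The first assertion of \eqref{e:cyclic} also holds for $\lambda$. An interval of values of $\lambda$ corresponds to an interval of levels, unless it contains both $\omega$ and a larger value. Put $F_0=(0,\ell/M]$ and $B_0=(\ell/M,\ell]$.

\medskip\noindent\textbf{Step 3: shrinking.}
We construct sets $X_0\supseteq\dots\supseteq X_T$ and intervals $F_0\supseteq\dots\supseteq F_T$ and $B_0\supseteq\dots\supseteq B_T$ with
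\begin{equation}\label{e:sizes}
|X_t|\ge\frac{n}{2M(2s)^t},\qquad |F_t|\le\frac{\ell}{M}\Big(\frac{70}s\Big)^t,\qquad |B_t|\le\ell\Big(\frac{70}s\Big)^t.
\end{equation}
We also require that all but $(2+t/T)\delta n^2$ pairs in $X_t$ have one $\lambda$-value in $F_t$ and the other in $F_t\cup B_t$. Step 2 provides this for $t=0$. Suppose that we have reached some $t<T$.

By \eqref{e:sizes} and the choice of $s$, we have $|X_t|\ge\frac12\kappa M^\gamma\cdot C|F_t|^{1+\gamma}$. As $M$ and $C$ are large, Lemma~\ref{l:window} shows that fewer than $\eta|X_t|^2$ pairs in $X_t$ have both values in $F_t$. Write $a\to b$ if $\lambda(a,b)\in F_t$ and $\lambda(b,a)\in B_t$. As $\delta$ is small, all but $2\eta|X_t|^2$ pairs in $X_t$ are oriented in this way. If $(a,b,c)$ is generic and $a\to b$, $b\to c$, $a\to c$, then \eqref{e:cyclic} gives
\begin{equation}\label{e:mono}
\lambda(a,b)<\lambda(b,c)\qquad\text{and}\qquad\lambda(c,b)<\lambda(b,a).
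\end{equation}

Suppose that $\pi|X_t|^3$ ordered triples in $X_t$ satisfy $a\to b\to c\to a$. By convexity, at least $\pi^8|X_t|^6$ tuples $(a_1,a_2,b_1,b_2,c_1,c_2)$ satisfy $a_i\to b_j\to c_k\to a_i$ for all $i,j,k$. None of them is generic with all its pairs oriented. Indeed, we could then assume that $a_1\to a_2$, $b_1\to b_2$ and $c_1\to c_2$, and by \eqref{e:mono} the value of $\lambda$ would increase all the way around the cycle $a_1a_2b_1b_2c_1c_2$. Hence $\pi^8\le100\eta$.

Sample $s+1$ vertices of $X_t$ independently and uniformly. Call the sample \emph{nice} if it is generic, its pairs form a transitive tournament under $\to$, and each of its vertices lies in at most $\delta n^2/(2T)$ exceptional sets. At most $6T\ell/\delta$ vertices violate the last condition. Since $\eta$ is small and $C$ is large, the sample is nice with probability at least $9/10$.

Write a nice sample as $v_0\to\dots\to v_s$. By \eqref{e:mono}, the numbers $\phi_j=\lambda(v_j,v_{j+1})$ increase and the numbers $\beta_j=\lambda(v_{j+1},v_j)$ decrease. For $4\le i\le s-4$, put
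\[
F^i=[\phi_{i-4},\phi_{i+3}]\subseteq F_t\qquad\text{and}\qquad B^i=[\beta_{i+3},\beta_{i-4}]\subseteq B_t.
\]
These intervals are defined without reference to the vertex $v_i$. By \eqref{e:mono}, whenever $i-3\le j<k\le i+3$ we have
\begin{equation}\label{e:seven}
\lambda(v_j,v_k)\in F^i\qquad\text{and}\qquad\lambda(v_k,v_j)\in B^i.
\end{equation}
Call $i$ \emph{good} if $|F^i|\le70|F_t|/s$, $|B^i|\le70|B_t|/s$, and $\omega\notin[\beta_{i+3},\beta_{i-4})$. We have $\sum_i|F^i|\le7|F_t|$ and $\sum_i|B^i|\le7|B_t|$, and at most $7$ indices violate the condition on $\omega$. So at least $s-14-s/5\ge\frac23(s+1)$ indices are good.

By symmetry, with probability at least $1/2$ the sample is nice and the last vertex sampled occupies a good position. We can therefore fix a position $i$ and vertices $v_j$, $j\ne i$, such that at least $|X_t|/(2s)$ choices of $v_i$ give a nice sample in which $i$ is good. Let $X_{t+1}$ be the set of these choices, and put $F_{t+1}=F^i$ and $B_{t+1}=B^i$. Then \eqref{e:sizes} holds for $t+1$.

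To check the condition on pairs, write $y=v_{i-1}$ and $z=v_{i+1}$. For all but $\delta n^2/T$ pairs $\{a,b\}\subseteq X_{t+1}$, both $(y,a,b)$ and $(z,a,b)$ are generic. For such a pair, \eqref{e:cyclic} and \eqref{e:seven} show that $\lambda(y,a)<\lambda(a,b)<\lambda(b,y)$, and that $\lambda(a,b)$ is either smaller than $\lambda(b,z)$ or larger than $\lambda(z,a)$. Hence $\lambda(a,b)\in F_{t+1}\cup B_{t+1}$, and the same holds for $\lambda(b,a)$. If one of these values lies in $F_t$, then it lies in $F_{t+1}$, because $B_{t+1}$ is disjoint from $F_t$. This completes the construction.

\medskip\noindent\textbf{Step 4: paths in $X_T$ are short.}
The intervals $F_T$ and $B_T$ correspond to two disjoint intervals of levels. Denote the lower one by $I^-$ and the upper one by $I^+$. With the notation of the last round, let $(y_0,y,z_1,z_2,z_0)$ be $(v_{i-2},v_{i-1},v_{i+1},v_{i+2},v_{i+3})$ if $F_T$ corresponds to $I^-$, and $(v_{i+2},v_{i+1},v_{i-1},v_{i-2},v_{i-3})$ otherwise. For every $x\in X_T$, the sequence
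\[
y_0,\ y,\ x,\ z_1,\ z_2,\ z_0
\]
is generic. By \eqref{e:seven}, its pairs have levels in $I^-$ when read from left to right, and in $I^+$ when read from right to left. By \eqref{e:cyclic}, any three of its terms form an edge when read in either direction. Genericity ensures that all the sequences formed below have distinct vertices.

Let $a,b\in X_T$ be distinct. If $ayb$ were an edge, then $P(z_0,z_1)$ followed by $a,y,b$ would be a path, although $L(y,b)<L(z_0,z_1)$. So neither $ayb$ nor $bya$ is an edge, and therefore $yab$ and $aby$ are edges.

Call $(a,b)$ \emph{low} if $abz_1$ or $abz_2$ is an edge, and \emph{high} if $z_1ab$ or $z_2ab$ is an edge. If $(a,b)$ were neither low nor high, then $z_1ba$ and $baz_2$ would be edges. Then $P(z_0,z_1)$ followed by $b,a,z_2$ would be a path, although $L(a,z_2)<L(z_0,z_1)$. So every ordered pair in $X_T$ is low or high.

Now take a path $a_1\dots a_k$ in $X_T$, with $k\ge2$. Let $j$ be the largest index for which $(a_j,a_{j+1})$ is low, or $j=0$ if there is none. If $j\ge1$, then $P(y_0,y)$ followed by $a_1,\dots,a_{j+1},z_h$ is a path for some $h\in\{1,2\}$. Comparing levels gives $j+2\le|I^-|$. If $j\le k-2$, then $(a_{j+1},a_{j+2})$ is high, so $P(z_0,z_h)$ followed by $a_{j+1},\dots,a_k,y$ is a path for some $h\in\{1,2\}$. This gives $k-j\le|I^+|$. In all cases,
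\[
k\le|I^-|+|I^+|\le2\ell(70/s)^T<\ell.
\]
Applying the induction hypothesis to all pairs in $X_T$ and using \eqref{e:sizes}, we get
\[
\frac{4^{-6}\,n}{2M(2s)^T}\le C\big(2\ell(70/s)^T\big)^{1+\gamma}.
\]
By the choice of $s$, this implies $n\le8\cdot4^6M2^{-T}C\ell^{1+\gamma}$, a contradiction since $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\rho^6n>C\ell^{1+\gamma}$. Fix an integer $M$ with $M^\gamma\ge2^{55}$, split $(0,\ell]$ into $M$ cells, and put $\kappa=(2M)^{-6}/12$. Since $\ell<\rho^6n/C$, all the upper bounds on $\ell$ needed below hold when $C$ is large. By Lemma~\ref{l:plain},
\begin{equation}\label{e:none}
\text{every set of at least $\kappa\rho^6n$ vertices contains a path on more than $\ell$ vertices.}
\end{equation}

If at least $\rho n^2/2$ pairs of $J$ are not short, then some boundary between two cells lies in the spans of at least $\rho n^2/(2M)$ of them. Lemma~\ref{l:overlap} then contradicts \eqref{e:none}. So Lemma~\ref{l:short} gives a cell $I$, a set $U$ of $m\ge n/M$ vertices, and a set $H_0\subseteq J$ of at least $\sigma m^2$ pairs in $U$ with spans in $I$, where $\sigma=\rho/128$. Put $d=\sigma m/10$ and define $H_0\supseteq H_1\supseteq H_2\supseteq H_3$ as follows.
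\begin{itemize}
\item $H_1$ consists of the $\pr xy\in H_0$ for which at least $d$ pairs $\pr x{y'}\in H_0$ satisfy $L(y',x)\le L(x,y)$.
\item $H_2$ consists of the $\pr xy\in H_1$ for which at least $d$ pairs $\pr{x'}y\in H_1$ satisfy $L(x',y)<L(y,x)$.
\item $H_3$ consists of the $\pr xy\in H_2$ for which at least $d$ pairs $\pr x{y'}\in H_2$ satisfy $L(y',x)\le L(x,y)$.
\end{itemize}
For each $x$, fewer than $d$ pairs $\pr xy$ are lost in the first step, as is seen by considering a lost pair with $L(x,y)$ largest. The same holds for the third step.

For the second step, let $\theta_y$ be the $\lceil d\rceil$-th smallest of the levels $L(x,y)$ with $\pr xy\in H_1$. (If there are fewer than $d$ such pairs, choose $\theta_y$ arbitrarily.) For each $y$, all but at most $d$ of the pairs $\pr xy\in H_1\setminus H_2$ have $\theta_y$ in their span. So if $|H_1\setminus H_2|\ge2dm$, then Lemma~\ref{l:overlap} gives a set of at least $(\sigma/10)^6m/12\ge\kappa\rho^6n$ vertices, contradicting \eqref{e:none}. Hence $|H_3|\ge\sigma m^2-4dm=0.6\sigma m^2$.

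Let $\pr xy\in H_3$. By construction, there are at least $d^2$ sequences $y',x',y,x$ and at least $d^2$ sequences $x',y',x,y$ in which the consecutive pairs belong to $H_0$ and have non-decreasing levels. By Lemma~\ref{l:triple}, such a sequence is a path if it is generic. By \eqref{e:generic}, at most $128\ell m^3/d^2\le\sigma m^2/10$ ordered pairs are the end of $d^2/2$ or more non-generic sequences of length four in $U$. So at least $\sigma m^2/2$ pairs of $H_3$ are $(I,\sigma^2/200)$-supported in both orders. Lemma~\ref{l:hub} now yields
\[
\Big(\frac{\rho}{256}\Big)^6\frac nM\le128C\Big(\frac\ell M\Big)^{1+\gamma}.
\]
Thus $\rho^6n\le2^{55}M^{-\gamma}C\ell^{1+\gamma}\le C\ell^{1+\gamma}$, a contradiction.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}
Let $G$ be a $(3,3)$-tournament on $n$ vertices whose longest path has $\ell$ vertices. Define levels and exceptional sets as before, with $J$ consisting of all pairs. There are at most $\ell n^2$ exceptional sets. Keep each vertex with probability $(2\ell n)^{-1/2}$, and delete one vertex from each surviving exceptional set. This shows that there is a set $U_0$ of at least $\sqrt{n/(8\ell)}$ vertices with no exceptional set. Every edge $abc$ in $U_0$ satisfies $L(a,b)<L(b,c)$.

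Place $1,\dots,\ell$ in order around a circle. By an \emph{arc} we mean an open arc of this circle whose ends are two different such points. Suppose that $y,a,b\in U_0$ are distinct, with $L(y,a)=L(y,b)=h$ and $L(a,y)=L(b,y)=g$. Since $\{y,a,b\}$ carries three edges, two rotations of $yab$ or two rotations of $yba$ are edges. So one of $(h,L(a,b),g)$ and $(h,L(b,a),g)$ is cyclically increasing. Hence
\begin{equation}\label{e:arc}
g\ne h,\text{ and the arc going upwards from $h$ to $g$ contains $L(a,b)$ or $L(b,a)$.}
\end{equation}

Call a family of arcs \emph{complete} if its members pairwise intersect and, for any two of the $\ell$ points, it contains one of the two arcs between them. Every pairwise intersecting family extends to a complete one. Indeed, if neither of two complementary arcs can be added, then each of them contains a member of the family, and these two members are disjoint.

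There are at most $8^\ell$ complete families. To see this, note that a complete family is closed under passing to larger arcs. It is therefore determined by the numbers $e(1),\dots,e(\ell)$, where $e(i)$ is the least length of a member starting at $i$, or $\ell$ if there is none. Moreover $e(i-1)\le e(i)+1$. So the numbers $i+e(i)$ form a non-decreasing sequence in $\{1,\dots,2\ell\}$, and there are at most $\binom{3\ell}{\ell}\le8^\ell$ such sequences.

We now build sets $U_0\supseteq U_1\supseteq\dots$ and pairwise intersecting arcs $A_1,A_2,\dots$, such that every pair in $U_t$ has at least one of its two levels in $A_i$, for each $i\le t$. Suppose that $|U_t|>\ell^2+1$. Choose $(g,h)$ which equals $(L(a,b),L(b,a))$ for at least $|U_t|(|U_t|-1)/\ell^2$ ordered pairs $(a,b)$ in $U_t$. Some vertex occurs as $b$ in at least $(|U_t|-1)/\ell^2>1$ of these pairs, and some vertex occurs as $a$ in at least as many. By \eqref{e:arc}, we have $g\neq h$. Also by \eqref{e:arc}, whichever of the two arcs between $g$ and $h$ we take as $A_{t+1}$, there is a suitable set $U_{t+1}$ with $|U_{t+1}|\ge|U_t|/(2\ell^2)$.

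Each earlier arc $A_i$ is open and contains $g$ or $h$, so it meets both candidates for $A_{t+1}$. Choose the candidate which belongs to at most half of the complete families containing $A_1,\dots,A_t$. At least one such family always remains, so the process stops after at most $3\ell$ steps. Hence $|U_0|\le(2\ell^2)^{3\ell+1}$, and so $n\le8\ell(2\ell^2)^{6\ell+2}$. This gives $\ell\ge(\frac1{12}-o(1))\log n/\log\log n$. The second assertion follows from the upper bound in \cite{dm}.
\end{proof}

\begin{rem}
Our bounds fix the exponents but not the exact orders of growth. Each round of the induction behind Theorem~\ref{t:34} loses a constant factor, so we do not decide whether every $(3,4)$-tournament has a path of linear length, or even a spanning one. For $f(n,3,3)$, a factor of $\log\log n$ remains between the lower and upper bounds.
\end{rem}

\begin{thebibliography}{9}

\bibitem{dm}
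{\sc R.~C. Devine and K.~G. Milans}, {\em Tight paths in fully directed hypergraphs}, preprint arXiv:2601.00144.

\bibitem{gallai}
{\sc T.~Gallai}, {\em On directed paths and circuits}, in Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp.~115--118.

\bibitem{girao}
{\sc A.~Gir\~ao}, {\em A note on long powers of paths in tournaments}, preprint arXiv:2010.02875, (2020).

\bibitem{kst}
{\sc T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an}, {\em On a problem of K.~Zarankiewicz}, Colloquium Mathematicum, 3 (1954), pp.~50--57.

\bibitem{ms}
{\sc G.~Moshkovitz and A.~Shapira}, {\em Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Advances in Mathematics, 262 (2014), pp.~1107--1129.

\bibitem{redei}
{\sc L.~R\'edei}, {\em Ein kombinatorischer Satz}, Acta Litt. Sci. Szeged, 7 (1934), pp.~39--43.

\bibitem{roy}
{\sc B.~Roy}, {\em Nombre chromatique et plus longs chemins d'un graphe}, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle, 1 (1967), pp.~129--132.

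\end{thebibliography}
\end{document}
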